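\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title[Existence of fractional Brownian fields over manifolds]{Sharp existence theorems for fractional Brownian fields over manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G60, 60G15, 58J35; Secondary 53C21}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the existence of the Riesz field, Gelbaum's extension of the fractional Brownian field to a complete Riemannian manifold. If the Ricci curvature is nonnegative and volume grows like $r^{d-2\beta}$, the critical Hurst index is $\min\{\gamma,2\}-\beta$, where $\gamma\geq1$ measures the growth of harmonic functions. Existence was previously known below $1-\beta$. We also construct a self-similar fractional field with stationary increments over every complete manifold and for every Hurst index in $(0,1)$. This proves the existence assertion of a conjecture of Gelbaum, although the stochastic equation proposed in that conjecture need not have a solution with stationary increments.
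\end{abstract}
\maketitle

\section{Introduction}

The fractional Brownian field of index $\alpha\in(0,1)$ over $\R^d$ is the centered Gaussian field whose increments have variance $|x-y|^{2\alpha}$. The oldest way to carry it to a manifold, which goes back to L\'evy \cite{Le}, is to replace $|x-y|$ by the geodesic distance. This often fails. Over spheres and hyperbolic spaces it works only for $\alpha\leq1/2$ \cite{Is}, and over a cylinder it works for no $\alpha$ \cite{Ve}. A recent account is given in \cite{AH}.

Gelbaum \cite{Ge} started instead from the equation $(-\Delta)^{\frac d4+\frac\alpha2}X=W$, where $W$ is white noise. His \emph{Riesz field} $R^\alpha$ is defined by an integral of the heat kernel, and the problem is to decide when that integral converges. It does over compact manifolds, and whenever the heat kernel decays faster than it does in $\R^d$ by a sufficient power of time. In the remaining case of \cite[Theorem 3.4]{Ge} the Ricci curvature is nonnegative, and the hypotheses amount to $V(r)\asymp r^{d-2\beta}$ with $0\leq\beta<1$, where $V(r)$ is the volume of a ball $B_r$ about a fixed origin $o$. The conclusion is that $R^\alpha$ exists for $\alpha<1-\beta$. Gelbaum also observed that $R^\alpha$ can fail to exist, and conjectured that suitable fields can nevertheless be built over every manifold \cite[Section 5.1]{Ge}. The later work known to us treats Euclidean space \cite{LSSW}, closed manifolds and fields with a mass term \cite{DKS}, or manifolds of strictly negative curvature \cite{BCO}, and does not enlarge this range.

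In this article we find the exact range. Let $\omega_r(x,o)$ be the supremum of $|u(x)-u(o)|$ over harmonic functions $u$ on $B_r$ with $|u|\leq1$. If $\Ric\geq0$ and $V(r)\asymp r^{d-2\beta}$, with no restriction on $\beta$, then
\[
R^\alpha\text{ exists}\quad\Longleftrightarrow\quad \alpha+\beta<2\ \text{ and }\ \int^\infty r^{2(\alpha+\beta)-1}\,\omega_r(x,o)^2\,dr<\infty\ \text{ for all }x
\]
(Theorem \ref{power}). The critical index is therefore $\min\{\gamma,2\}-\beta$, where $\gamma\geq1$ is the decay exponent of $\omega_r$. For each $\beta>0$ every value between $1-\beta$ and $2-\beta$ occurs. For nonnegative sectional curvature and $0<\beta<1$, Gelbaum's range is the true one only when the manifold splits off a line. Among complete surfaces of nonnegative curvature, only the flat cylinders fail to carry $R^\alpha$ for all $\alpha\in(0,1)$.

Neither hypothesis is needed for an exact criterion. Theorem \ref{general} gives one over every complete manifold, in terms of a best constant on $B_r$. When the first Dirichlet eigenvalue of $B_r$ is at least $c/r^2$, this constant need only be computed on polyharmonic functions. That covers every non-compact manifold with $\Ric\geq0$, whatever its volume growth.

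We then turn to the conjecture. Over every complete manifold and for every $\alpha\in(0,1)$ we construct a field that is self-similar, has stationary increments, has the same local singularity as the Riesz field, and is the usual fractional Brownian field over $\R^d$ (Theorem \ref{universal}). When $\Ric\geq0$ the variance of its increments is comparable, at all scales, to the distance raised to the power $2\alpha$. Gelbaum proposed to obtain such fields as exact solutions of the equation above, subject to conditions at $o$. Proposition \ref{nosolution} shows that this is impossible in general.

Several of our tools are borrowed. The closest antecedent of Section 3 is the work of Coulhon, Jiang, Koskela and Sikora \cite{CJKS}, who proved that uniform gradient bounds for the heat kernel and for harmonic functions are equivalent. Lemma \ref{necessary} extends their reproducing formula for harmonic functions, and the converse estimates use Campanato's comparison with solutions on dyadic balls \cite{Ca}. Section 4 starts from Bauerschmidt's finite range decomposition \cite{Ba}, and sums over scales as in Assouad's embedding theorem \cite{As}.

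Section 2 fixes notation and recalls the analysis we need. Section 3 contains the existence theorems for $R^\alpha$, followed by examples. The field over a general manifold is constructed in Section 4. Section 5 lists what remains open, and two local lemmas are proved in the appendix.

\section{Preliminaries}

Throughout, $(M,g)$ is a complete connected manifold without boundary, of dimension $d\geq2$, with distance $\rho$ and a fixed point $o$. We write $B(x,r)$ for open balls, $V(x,r)$ for their volumes, $B_r=B(o,r)$ and $V(r)=V(o,r)$. The Hurst index is $\alpha\in(0,1)$, and
\[
s=\frac d2+\alpha .
\]
The sign $\asymp$ denotes two-sided bounds for large values of the variable, and $\int^\infty$ denotes an integral over a neighborhood of infinity.

\subsection{Gaussian Random Fields}
A centered Gaussian field $X$ with $X_o=0$ is determined in law by its \emph{variogram} $\E|X_x-X_y|^2$. We use the definitions of \cite[Section 3.4]{Ge}. A field has \emph{stationary increments} if its variogram is invariant under all isometries of $M$. A rule that assigns a field to each manifold is \emph{self-similar of order $\alpha$} if replacing $g$ by $c^2g$ multiplies the variogram by $c^{2\alpha}$.

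\subsection{Analysis on Manifolds}
\subsubsection{Functions of the Laplacian}
Let $L=-\Delta$, let $H_t$ be the heat kernel, and let $\|\cdot\|$ be the norm of $L^2(M)$. If $K$ is a compact subset of an open set $U$, and $k,l\geq0$ are integers with $2k>d/2+l$, interior elliptic regularity gives
\begin{equation}\label{elliptic}
\|u\|_{C^l(K)}\leq C\big(\|u\|_{L^2(U)}+\|L^ku\|_{L^2(U)}\big).
\end{equation}

Let $\mu$ be a finite signed measure with compact support, and suppose $|F(\xi)|\leq C(1+\xi)^{-2k}$ for an integer $k>d/4$. By \eqref{elliptic} the functional $h\mapsto\int F(\sqrt L)h\,d\mu$ is bounded on $L^2(M)$. We denote the function representing it by $F(\sqrt L)\mu$. The spectral theorem, applied to $(1+L)^{-k}\mu$, gives a measure $m_\mu$ on $[0,\infty)$ with
\begin{equation}\label{spectral}
\|F(\sqrt L)\mu\|^2=\int F(\xi)^2\,dm_\mu(\xi),\qquad \int(1+\xi)^{-4k}\,dm_\mu(\xi)<\infty .
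\end{equation}
For $\sigma>0$ put
\[
I_\sigma(\mu)=\int_1^\infty t^{\sigma-1}\|e^{-tL/2}\mu\|^2\,dt .
\]
Given $r_0\geq1$ we always write $r_n=2^nr_0$. By \eqref{spectral} and Tonelli's theorem,
\begin{equation}\label{equiv}
I_\sigma(\mu)<\infty\iff\int_{[0,1]}\xi^{-2\sigma}\,dm_\mu<\infty\iff\sum_{n}r_n^{2\sigma}\,m_\mu([0,1/r_n])<\infty .
\end{equation}

For $\mu=\delta_x-\delta_y$ we write $m_{x,y}$ and $I_\sigma(x,y)$. Normalizing $1_{[0,1/r]}(\sqrt L)(\delta_x-\delta_y)$, when it is not zero, gives a smooth function $f$ with spectral support in $[0,1/r]$ such that
\begin{equation}\label{extremal}
\|f\|\leq1,\qquad \|L^kf\|\leq r^{-2k},\qquad |f(x)-f(y)|^2=m_{x,y}([0,1/r]).
\end{equation}

We also use \emph{finite propagation speed} \cite{CGT}. If $F$ is even and its Fourier transform is integrable and supported in $[-1,1]$, then $F(r\sqrt L)$ enlarges supports by at most $r$.

\subsubsection{Nonnegative Curvature}
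Suppose $\Ric\geq0$. The following facts hold with constants depending only on $d$; see \cite{CGT,CY,LY,SC}.
\begin{itemize}
\item For $R\geq r$ we have $V(x,R)\leq(R/r)^dV(x,r)$. If $M$ is non-compact, also $V(x,R)\geq c(R/r)V(x,r)$.
\item $H_t(x,z)\leq C/V(x,\sqrt t)$ and $H_t(x,x)\geq c/V(x,\sqrt t)$.
\item If $u$ is harmonic on $B_{2r}$, then $\sup_{B_r}|\nabla u|\leq Cr^{-1}\operatorname{osc}_{B_{2r}}u$ (the Cheng--Yau estimate).
\item There is $p\in(0,1]$ such that $V(r)^{-1}\int_{B_r}h^p\leq C\inf_{B_r}h^p$ for every superharmonic $h\geq0$ on $B_{4r}$ (the weak Harnack inequality).
\end{itemize}

An \emph{asymptotic cone} of a non-compact $M$ is a pointed Gromov--Hausdorff limit of $(M,R_i^{-2}g,o)$ with $R_i\to\infty$. If the sectional curvature is nonnegative, the asymptotic cone is unique. It is a Euclidean cone with vertex at the base point, and an Alexandrov space of dimension at most $d$. It contains a line only if $M$ is a product $N\times\R$, and it has dimension $d$ only if $V(r)\asymp r^d$. See \cite{BGP,GK}.

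\section{The Riesz Fields}

\subsection{Motivation and Definitions}
Put
\[
D_t(x,y)=H_t(x,x)-2H_t(x,y)+H_t(y,y)=\|e^{-tL/2}(\delta_x-\delta_y)\|^2 .
\]
The Riesz field of \cite{Ge} is the centered Gaussian field with $R^\alpha_o=0$ and variogram
\begin{equation}\label{riesz}
v(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}D_t(x,y)\,dt=\int\xi^{-2s}\,dm_{x,y}(\xi).
\end{equation}
It \emph{exists} if $v$ is finite everywhere. Since $D_t=O(t^{-d/2})$ as $t\to0$, and $\sqrt{I_s}$ satisfies the triangle inequality, this happens if and only if $I_s(x,o)<\infty$ for all $x$.

The question is thus how well a function of frequency at most $1/r$ can distinguish $x$ from $o$. On balls much smaller than $B_r$ such a function is nearly harmonic. This suggests the following quantities.

\begin{defn}
Fix an integer $k>s/2$. For $x,y\in B_r$, let $S_r(x,y)$ be the least constant $S$ such that
\[
|u(x)-u(y)|^2\leq S\int_{B_r}\big(u^2+r^{4k}|\Delta^ku|^2\big)\qquad\text{for all }u\in C^\infty(B_r).
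\]
Let $\kappa_r(x,y)$ be the least such constant when $u$ is restricted to solutions of $\Delta^ku=0$. Finally let
\[
\omega_r(x,y)=\sup\{|u(x)-u(y)|:\ \Delta u=0\text{ and }|u|\leq1\text{ in }B_r\}.
\]
\end{defn}

All three are non-increasing in $r$ and depend only on the geometry of $B_r$. Also $\omega_r^2/V(r)\leq\kappa_r\leq S_r$. We write $\lambda_1(B_r)$ for the first Dirichlet eigenvalue of $B_r$, and $G_r$ for the inverse of the Dirichlet Laplacian there.

\subsection{Existence}
\subsubsection{The General Case}
All our necessary conditions come from one lemma.

\begin{lem}\label{necessary}
Let $\sigma>0$ and let $k$ be an integer with $2k>\max\{\sigma,d/2\}$. Suppose that $\mu$ is supported in $B_{r_0}$ and $I_\sigma(\mu)<\infty$. Then there is a function $\epsilon(r)$ with $\int^\infty r^{2\sigma-1}\epsilon(r)\,dr<\infty$ such that
\[
\Big|\int u\,d\mu\Big|^2\leq\epsilon(r)\int_{B_r}\big(u^2+r^{4k}|\Delta^ku|^2\big)\qquad\text{for all }r\geq4r_0,\ u\in C^\infty(B_r).
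\]
\end{lem}

\begin{proof}
Take a real even function $\phi_0$ with $\phi_0(0)=1$ and $\hat\phi_0\in C_c^\infty(-1,1)$. Multiplying it by a Taylor polynomial of $1/\phi_0$ gives a function $\phi$ with the same properties and with $\phi(\xi)=1+O(\xi^{2k})$. Write
\[
1=\phi(\xi)+\xi^{2k}\psi(\xi).
\]
Then $\psi$ is even, entire of exponential type at most $1$, and $O((1+|\xi|)^{-2k})$ on $\R$. By the Paley--Wiener theorem, finite propagation speed applies to $\psi$ as well as to $\phi$.

Let $\tau=r/2$. The functions $\phi(\tau\sqrt L)\mu$ and $\psi(\tau\sqrt L)\mu$ are supported in $\overline B_{3r/4}$. Choose $\chi\in C_c^\infty(B_r)$ equal to $1$ near this set. Integrating the identity
\[
\chi u=\phi(\tau\sqrt L)(\chi u)+\tau^{2k}\psi(\tau\sqrt L)L^k(\chi u)
\]
against $\mu$ gives
\[
\int u\,d\mu=\int_{B_r}u\;\phi(\tau\sqrt L)\mu+\tau^{2k}\int_{B_r}L^ku\;\psi(\tau\sqrt L)\mu .
\]
By Cauchy--Schwarz and \eqref{spectral}, the stated inequality holds with $\epsilon(r)=C\int(1+r\xi)^{-4k}\,dm_\mu(\xi)$. Since $2k>\sigma$,
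\[
\int_1^\infty r^{2\sigma-1}(1+r\xi)^{-4k}\,dr\leq C\min\{\xi^{-2\sigma},\xi^{-4k}\}.
\]
The right side is $m_\mu$-integrable by \eqref{spectral} and \eqref{equiv}.
\end{proof}

\begin{thm}\label{general}
Let $M$ be any complete manifold.
\begin{enumerate}
\item $R^\alpha$ exists if and only if $\int^\infty r^{d+2\alpha-1}S_r(x,o)\,dr<\infty$ for all $x$.
\item Suppose $\lambda_1(B_r)\geq c/r^2$ for $r\geq1$. Then $R^\alpha$ exists if and only if
\[
\int^\infty r^{d+2\alpha-1}\kappa_r(x,o)\,dr<\infty\qquad\text{for all }x .
\]
\end{enumerate}
The hypothesis of \textup{(2)} holds if $M$ is non-compact with $\Ric\geq0$.
\end{thm}

\begin{proof}
Both conditions are necessary, by Lemma \ref{necessary} with $\sigma=s$ and $\mu=\delta_x-\delta_o$. Testing $S_r$ on the function \eqref{extremal} gives $m_{x,o}([0,1/r])\leq2S_r(x,o)$. With \eqref{equiv} this proves (1).

For sufficiency in (2), choose $r_0$ with $x\in B_{r_0}$. Fix $n$, and let $f$ be the function \eqref{extremal} for $y=o$ and $r=r_n$. For $0\leq j\leq n$ define $q_j=G_{r_j}^k(L^kf)$ on $B_{r_j}$. Then $L^kq_j=L^kf$ there, and the eigenvalue bound gives
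\[
\|q_j\|_{L^2(B_{r_j})}\leq Cr_j^{2k}r_n^{-2k}=C4^{-k(n-j)} .
\]
On $B_{r_0}$ we have
\begin{equation}\label{telescope}
f=(f-q_n)+\sum_{j=0}^{n-1}(q_{j+1}-q_j)+q_0 .
\end{equation}
The operator $\Delta^k$ annihilates $f-q_n$ on $B_{r_n}$, and $q_{j+1}-q_j$ on $B_{r_j}$. The last term is $O(4^{-kn})$ at $x$ and at $o$, by \eqref{elliptic}. Hence
\[
m_{x,o}([0,1/r_n])^{1/2}=|f(x)-f(o)|\leq C4^{-kn}+C\sum_{j=0}^n4^{-k(n-j)}\kappa_{r_j}(x,o)^{1/2}.
\]
With $\eta=2k-s>0$ this becomes
\[
r_n^s\,m_{x,o}([0,1/r_n])^{1/2}\leq C2^{-\eta n}+C\sum_{j=0}^n2^{-\eta(n-j)}\,r_j^s\,\kappa_{r_j}(x,o)^{1/2}.
\]
Since $\kappa_r$ is monotone, the hypothesis says that $r_j^s\kappa_{r_j}^{1/2}$ is square summable. By Young's inequality so is the left side, and \eqref{equiv} gives $I_s(x,o)<\infty$. The last assertion of the theorem follows from Lemma \ref{green} below.
\end{proof}

Part (2) also applies to every Cartan--Hadamard manifold. There $\Delta\rho(o,\cdot)^2\geq2d$, and an integration by parts gives $\lambda_1(B_r)\geq d^2/(4r^2)$.

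\subsubsection{Reduction to Harmonic Functions}
For $\delta>0$ we say that $M$ satisfies $(A_\delta)$ if, for all $R\geq r\geq1$,
\begin{equation}\label{A}
\sup_{x\in B_r}H_{r^2}(x,x)\leq\frac C{V(r)},\qquad\frac{V(R)}{V(r)}\geq c\Big(\frac Rr\Big)^\delta .
\end{equation}
Every non-compact manifold with $\Ric\geq0$ satisfies $(A_1)$. If in addition $V(r)\asymp r^\nu$, it satisfies $(A_\nu)$.

\begin{lem}\label{green}
Under $(A_\delta)$, for $r\geq1$ the operator $G_r$ has norm at most $Cr^2$ on both $L^\infty(B_r)$ and $L^2(B_r)$.
\end{lem}

\begin{proof}
Let $b\geq1$ and $t=b^2r^2$. For $x,z\in B_r$ we have
\[
H_t(x,z)\leq\big(H_t(x,x)H_t(z,z)\big)^{1/2}\leq C/V(br).
\]
So the Dirichlet heat operator of $B_r$ at time $t$ has norm at most $CV(r)/V(br)$ on $L^\infty$. This is at most $1/2$ for a large $b$ independent of $r$. Integrating the semigroup in time bounds the norm of $G_r$ on $L^\infty$ by $2b^2r^2$. The $L^2$ bound follows by symmetry and interpolation.
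\end{proof}

\begin{lem}\label{sufficient}
Assume $(A_\delta)$. For $x\in B_{r_0}$ and $n\geq0$,
\[
\big(V(r_n)\,m_{x,o}([0,1/r_n])\big)^{1/2}\leq C4^{-n}+C\sum_{j=0}^n4^{-(n-j)}\omega_{r_j}(x,o),
\]
where $C$ does not depend on $x$ or $n$.
\end{lem}

\begin{proof}
Suppose $h$ has spectral support in $[0,1/r]$ and $z\in B_r$. Then
\[
|h(z)|=\big|\big\langle e^{r^2L/2}h,H_{r^2/2}(z,\cdot)\big\rangle\big|\leq e^{1/2}\|h\|\,H_{r^2}(z,z)^{1/2}\leq C\|h\|V(r)^{-1/2}.
\]
Take $f$ as in \eqref{extremal} with $r=r_n$. On $B_{r_n}$ we obtain $|f|+r_n^2|Lf|\leq CV(r_n)^{-1/2}$. Put $q_j=G_{r_j}(Lf)$. By Lemma \ref{green},
\[
|q_j|\leq C4^{-(n-j)}V(r_n)^{-1/2}\quad\text{on }B_{r_j}.
\]
Now use \eqref{telescope}. The function $f-q_n$ is harmonic on $B_{r_n}$ and $q_{j+1}-q_j$ is harmonic on $B_{r_j}$, so the definition of $\omega_r$ bounds their increments. The increment of $q_0$ is at most $2\sup|q_0|$.
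\end{proof}

We state the next theorem for a general exponent $\sigma$, which will be useful for products. The case $\sigma=s$ concerns the existence of $R^\alpha$.

\begin{thm}\label{harmonic}
Assume $(A_\delta)$ and let $\sigma>0$. If $I_\sigma(x,o)<\infty$ for all $x$, then
\begin{equation}\label{test}
\int^\infty\frac{r^{2\sigma-1}}{V(r)}\Big(\omega_r(x,o)^2+\frac1{r^4}\Big)\,dr<\infty\qquad\text{for all }x .
\end{equation}
The converse holds if $\sigma<2+\delta/2$.
\end{thm}

\begin{proof}
Suppose $I_\sigma(x,o)<\infty$ for all $x$. We apply Lemma \ref{necessary} with a large $k\geq2$. Taking $\mu=\delta_x-\delta_o$ and $u$ harmonic gives $\omega_r(x,o)^2\leq\epsilon(r)V(r)$. This controls the first term of \eqref{test}.

For the second term, note that $I_\sigma(\cdot,o)$ is finite and lower semicontinuous. By Baire's theorem it is bounded on some nonempty open set $U$. Choose $\varphi\in C_c^\infty(U)$ with $\int\varphi=1$, and let $\mu$ have density $L\varphi$. Since $\mu$ has total mass zero, $\mu=\int(\delta_x-\delta_o)L\varphi(x)\,dx$. So $I_\sigma(\mu)<\infty$ by Minkowski's inequality. For large $r$ the function $u=G_r1$ satisfies
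\[
\Delta^ku=0,\qquad\int u\,d\mu=\int\varphi\,Lu=1,\qquad\int_{B_r}u^2\leq Cr^4V(r).
\]
Lemma \ref{necessary} now gives $\epsilon(r)\geq c\,r^{-4}V(r)^{-1}$, as required.

Conversely, let $\eta=2+\delta/2-\sigma>0$ and $b_j=r_j^\sigma V(r_j)^{-1/2}$. By \eqref{A}, $4^{-(n-j)}b_n\leq C2^{-\eta(n-j)}b_j$ for $j\leq n$. Lemma \ref{sufficient} therefore gives
\[
r_n^\sigma\,m_{x,o}([0,1/r_n])^{1/2}\leq C2^{-\eta n}+C\sum_{j=0}^n2^{-\eta(n-j)}\,b_j\,\omega_{r_j}(x,o).
\]
Since $\omega_r^2/V(r)$ is non-increasing, \eqref{test} shows that $b_j\omega_{r_j}$ is square summable. We conclude by Young's inequality and \eqref{equiv}.
\end{proof}

In particular, for non-compact $M$ with $\Ric\geq0$ and $d\leq3$, condition \eqref{test} with $\sigma=s$ is equivalent to the existence of $R^\alpha$, since then $s<5/2$. In any dimension we have the following sharp form of \cite[Theorem 3.4(1)]{Ge}. Define
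\[
\gamma=\sup\{a:\ \omega_r(x,o)=O(r^{-a})\text{ for every }x\}\in[0,\infty].
\]

\begin{thm}\label{power}
Suppose $V(r)\asymp r^{d-2\beta}$ with $\beta<d/2$. Suppose also that $\Ric\geq0$, or merely that the first inequality in \eqref{A} holds. Then $R^\alpha$ exists if and only if
\[
\alpha+\beta<2\qquad\text{and}\qquad\int^\infty r^{2(\alpha+\beta)-1}\omega_r(x,o)^2\,dr<\infty\quad\text{for all }x .
\]
In particular it exists for $\alpha<\min\{\gamma,2\}-\beta$ and does not exist for $\alpha>\min\{\gamma,2\}-\beta$.
\end{thm}

\begin{proof}
Condition $(A_\delta)$ holds with $\delta=d-2\beta$, and the two stated conditions are exactly \eqref{test} with $\sigma=s$. The first of them says that $s<2+\delta/2$, so Theorem \ref{harmonic} applies in both directions. The integral converges if $\alpha+\beta<\gamma$. If it converges, the monotonicity of $\omega_r$ gives $\omega_r(x,o)=O(r^{-\alpha-\beta})$, so $\alpha+\beta\leq\gamma$.
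\end{proof}

When $\Ric\geq0$ the Cheng--Yau estimate gives $\gamma\geq1$, which recovers Gelbaum's range $\alpha<1-\beta$.

\subsubsection{Nonnegative Curvature}
We first give the best conditions that involve volume alone. No regularity of $V$ is assumed. Diameters are measured in $M$.

\begin{cor}\label{volume}
Let $M$ be non-compact with $\Ric\geq0$. Then
\[
\int^\infty\frac{r^{d+2\alpha-3}}{V(r)}\,dr<\infty\quad\Longrightarrow\quad R^\alpha\text{ exists}\quad\Longrightarrow\quad\int^\infty\frac{r^{d+2\alpha-5}}{V(r)}\,dr<\infty .
\]
The first implication is an equivalence if $M$ has a nonconstant harmonic function of linear growth. The second is an equivalence if $\diam\partial B_r=o(r)$, and in that case $\gamma=\infty$.
\end{cor}

\begin{proof}
The Cheng--Yau estimate gives $\omega_r(x,o)=O(1/r)$. Lemma \ref{sufficient} then yields $m_{x,o}([0,1/r_n])\leq Cr_n^{-2}/V(r_n)$, and the first implication follows from \eqref{equiv}. The second is contained in Theorem \ref{harmonic}. A nonconstant harmonic function of linear growth gives $\omega_r(x,o)\geq c/r$ for some $x$, so Theorem \ref{harmonic} reverses the first implication.

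Suppose $\diam\partial B_r=o(r)$. We argue as Sormani does in \cite{So}. If $u$ is harmonic on $B_{4r}$ and $r$ is large, the maximum principle and the Cheng--Yau estimate give
\[
\operatorname{osc}_{B_r}u\leq\diam(\partial B_r)\sup_{B_{2r}}|\nabla u|\leq C\,\frac{\diam\partial B_r}{r}\operatorname{osc}_{B_{4r}}u .
\]
Iterating, $\omega_r(x,o)=O(r^{-a})$ for every $a$. Lemma \ref{sufficient} now yields $m_{x,o}([0,1/r_n])\leq Cr_n^{-4}/V(r_n)$, which reverses the second implication.
\end{proof}

The case $\gamma=1$ is rigid. The proof below adapts the argument of Cheeger, Colding and Minicozzi \cite{CCM} for entire harmonic functions of linear growth.

\begin{prop}\label{rigid}
Let $M$ be non-compact with $\Ric\geq0$. If no asymptotic cone of $M$ contains a line, then $\gamma>1$. Consequently, if the sectional curvature is nonnegative and $V(r)\asymp r^{d-2\beta}$ with $0<\beta<1$, the range of existence of $R^\alpha$ is $(0,1-\beta)$ if and only if $M$ is a product $N\times\R$.
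\end{prop}

\begin{proof}
We claim that for some $b>1$,
\begin{equation}\label{halving}
\sup_{B_r}|\nabla u|\leq\frac12\sup_{B_{br}}|\nabla u|\qquad\text{whenever $r\geq b$ and $u$ is harmonic on $B_{br}$.}
\end{equation}
Iterating this and then using the Cheng--Yau estimate gives $\gamma\geq1+\log2/\log b$.

Suppose \eqref{halving} fails for $b=i^i$, for every integer $i\geq2$. By the pigeonhole principle there are radii $R_i\to\infty$ and harmonic functions $u_i$ such that, in the metric $R_i^{-2}g$,
\[
\sup_{B_i}|\nabla u_i|=1,\qquad\sup_{B_1}|\nabla u_i|\geq2^{-1/i}.
\]
We work in these rescaled metrics. By Bochner's formula $h_i=1-|\nabla u_i|^2$ is superharmonic on $B_i$. It takes values in $[0,1]$, and $\inf_{B_1}h_i\to0$. For fixed $T>0$, the weak Harnack inequality and volume comparison give
\[
\frac1{V(1)}\int_{B_{T+1}}h_i\longrightarrow0 .
\]

The flow $\Phi^i_t$ of $\nabla u_i$ preserves volume and has speed at most $1$. Averaging over starting points, we find $x_i\in B_1$ with $\int_{-T}^Th_i(\Phi^i_tx_i)\,dt\to0$. Therefore
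\[
u_i(\Phi^i_Tx_i)-u_i(\Phi^i_{-T}x_i)\longrightarrow2T .
\]
For large $i$ the function $u_i$ is $1$-Lipschitz on $B_{T+1}$, so the ends of these flow lines are at distance $2T-o(1)$. Pass to a subsequence converging to an asymptotic cone. For every $T$ this cone contains a minimizing geodesic of length $2T$ with midpoint in the closed unit ball. Hence it contains a line, a contradiction.

For the last statement, if $M$ is not a product $N\times\R$, then $\gamma>1$ and Theorem \ref{power} gives a larger range. If it is such a product, the coordinate on $\R$ is harmonic of linear growth and Corollary \ref{volume} applies.
\end{proof}

In dimension two, Gelbaum's example of the cylinder turns out to be the only one.

\begin{cor}
Let $M$ be a complete non-compact surface of nonnegative curvature. Then $R^\alpha$ exists for every $\alpha\in(0,1)$, unless $M$ is a flat cylinder $\mathbb S^1\times\R$, where the range is $(0,1/2)$.
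\end{cor}

\begin{proof}
The asymptotic cone is two-dimensional, a ray, or a line. In the first case $V(r)\asymp r^2$. In the second $\diam\partial B_r=o(r)$. In the third $M$ is a flat cylinder. Corollary \ref{volume} decides each case.
\end{proof}

\begin{ex}\label{paraboloid}
Let $P$ be $\R^n$, $n\geq2$, with a smooth metric $dr^2+f(r)^2g_{\mathbb S^{n-1}}$, where $f$ is concave and $f(r)\asymp r^\theta$ with $0\leq\theta<1$. Its sectional curvature is nonnegative, $\diam\partial B_r=o(r)$, and $V(r)\asymp r^\nu$ with $\nu=1+(n-1)\theta$. So $\gamma=\infty$, and $R^\alpha$ exists exactly when $\alpha<2-\beta$, where $2\beta=(n-1)(1-\theta)$.

For instance, the five-dimensional paraboloid has $\theta=1/2$ and $\beta=1$. It carries $R^\alpha$ for every $\alpha\in(0,1)$, whereas \cite[Theorem 3.4]{Ge} gives no value of $\alpha$.
\end{ex}

\begin{ex}
All intermediate indices occur as well. Let $\Sigma$ be the plane with a smooth metric $dr^2+f(r)^2d\vartheta^2$, where $f$ is concave and $f'=1/a$ for large $r$, with $1\leq a\leq2$. The ball $B_r$ is conformally a disc of radius $\exp\int_1^rdt/f(t)\asymp r^a$. Hence $\omega_r(x,o)\asymp r^{-a}$ for $x\neq o$. By Theorem \ref{harmonic}, $I_\sigma$ is finite everywhere on $\Sigma$ if and only if $\sigma<1+a$. It is finite everywhere on $P$ if and only if $\sigma<2+\nu/2$.

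Let $M=\Sigma\times P$. It has nonnegative sectional curvature and the same $\beta$ as $P$, and every $\beta>0$ arises from a suitable $n$ and $\theta$. By the triangle inequality it suffices to consider pairs of points that differ in only one factor. For such a pair, $D_t$ is the corresponding quantity in that factor times the diagonal heat kernel of the other. That kernel is comparable to $t^{-\nu/2}$ for $P$ and to $t^{-1}$ for $\Sigma$. So $R^\alpha$ exists if and only if $s-\nu/2<1+a$ and $s-1<2+\nu/2$. Since $s-1-\nu/2=\alpha+\beta$, this means exactly that $\alpha<a-\beta$.
\end{ex}

\begin{ex}
No curvature condition is needed in Theorem \ref{power}. Let $M$ be a normal cover of a compact manifold, with an infinite nilpotent deck group of growth degree $\nu$. Then $V(r)\asymp r^\nu$ and \eqref{A} holds \cite{SC}. The heat kernel gradient bound of \cite{Du}, together with \cite[Theorem 1.2]{CJKS}, gives $\omega_r(x,o)=O(1/r)$. A nonzero homomorphism from the deck group to $\R$ is represented by a harmonic one-form on the base, whose lift is the differential of a nonconstant Lipschitz harmonic function. So $\omega_r(x,o)\asymp1/r$ for some $x$, and $R^\alpha$ exists if and only if $d+2\alpha<\nu+2$.
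\end{ex}

\section{The Truncated Riesz Field}

\subsection{Motivation and Definition}
The obstructions of Section 3 all come from large scales. We shall decompose the Riesz field by scale and position, and damp only those pieces that are much larger than their Euclidean counterparts.

Fix, independently of $M$, a real even function $\phi$ with
\[
\hat\phi\in C_c^\infty(-1,1),\qquad\phi(0)\neq0,\qquad\int_0^\infty r^{2s-1}\phi(r)^2\,dr=1 .
\]
The kernel $K_r(x,z)$ of $\phi(r\sqrt L)$ is smooth and vanishes when $\rho(x,z)\geq r$. Also $\int K_r(x,z)\,dz=\phi(0)$, by the argument of Lemma \ref{necessary} with $k=1$ and $u=1$. From \eqref{spectral} and \eqref{riesz} we obtain the finite range decomposition (compare \cite{Ba})
\begin{equation}\label{decomposition}
v(x,y)=\int_0^\infty r^{2s-1}\int_M|K_r(x,z)-K_r(y,z)|^2\,dz\,dr .
\end{equation}

Let $a(x,r)$ be the least constant such that
\[
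|f(x)|^2+r^2|\nabla f(x)|^2\leq a(x,r)\,\|(1+r^2L)^df\|^2\qquad\text{for all }f\in\operatorname{Dom}(L^d).
\]
It is positive and lower semicontinuous, and it is locally bounded by \eqref{elliptic}. Put
\[
\bar a(z,r)=\sup_{x\in B(z,r)}a(x,r),\qquad Q(z,r)=r^d\,V(z,2r)\,\bar a(z,r)^2 .
\]
Let $e_d$ denote the volume of the Euclidean unit ball.

\begin{lem}\label{Q}
There is a constant $\Lambda_0$, depending only on $d$, with the following properties.
\begin{enumerate}
\item For each compact $K\subset M$ there is $\varepsilon>0$ such that $Q(z,r)\leq\Lambda_0$ for $z\in K$ and $r\leq\varepsilon$.
\item If $\Ric\geq0$, then $Q(z,r)\leq\Lambda_0\,e_dr^d/V(z,r)$ for all $z$ and $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $r\to0$, the metric $r^{-2}g$ in normal coordinates at $x$ converges smoothly to the Euclidean metric on the unit ball, locally uniformly in $x$. So for small $r$ the estimate \eqref{elliptic} with $k=d$ and $l=1$ holds in this metric with a dimensional constant. Scaling back gives $a(x,r)\leq C_dr^{-d}$. Also $V(z,2r)\leq C_dr^d$ for small $r$.

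(2) The reverse Poincar\'e inequality \cite[Section 4.7]{BGL} and the heat kernel bound give
\[
|e^{-tL}h(x)|^2+2t|\nabla e^{-tL}h(x)|^2\leq e^{-tL}(h^2)(x)\leq C\|h\|^2/V(x,\sqrt t).
\]
Insert this in the formula
\[
(1+r^2L)^{-d}=\frac1{\Gamma(d)}\int_0^\infty\tau^{d-1}e^{-\tau}e^{-\tau r^2L}\,d\tau,
\]
and use $V(x,r\sqrt\tau)\geq\min\{1,\tau^{d/2}\}V(x,r)$. The integral converges because $d>d/4+1/2$, and we get $a(x,r)\leq C/V(x,r)$. By volume doubling, $\bar a(z,r)\leq C/V(z,r)$, and the claim follows.
\end{proof}

\begin{defn}
Fix $\Lambda\geq\Lambda_0$ and put $w(z,r)=\min\{1,\Lambda/Q(z,r)\}$. Let $W$ be white noise on $M\times(0,\infty)$. The \emph{truncated Riesz field} is
\[
X^\alpha_x=\int_{M\times(0,\infty)}r^{s-\frac12}\sqrt{w(z,r)}\,\big(K_r(x,z)-K_r(o,z)\big)\,dW(z,r).
\]
Its variogram $v_\Lambda$ is given by \eqref{decomposition} with $dz$ replaced by $w(z,r)\,dz$.
\end{defn}

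\subsection{Existence, Invariance and Regularity}
Let $c_{d,\alpha}|x-y|^{2\alpha}$ be the variogram of $R^\alpha$ over $\R^d$, and let
\[
v_0(x,y)=\frac1{\Gamma(s)}\int_0^1t^{s-1}D_t(x,y)\,dt
\]
be the small time part of \eqref{riesz}, which is finite on every manifold.

\begin{thm}\label{universal}
The field $X^\alpha$ exists over every complete manifold and for every $\alpha\in(0,1)$. It has the following properties.
\begin{enumerate}
\item $v_\Lambda\leq C\rho^{2\alpha}$ on $M\times M$. If $\Ric\geq0$, then also $v_\Lambda\geq c\rho^{2\alpha}$. The constants do not depend on $M$.
\item $X^\alpha$ has stationary increments and is self-similar of order $\alpha$.
\item Over $\R^d$ we have $v_\Lambda(x,y)=c_{d,\alpha}|x-y|^{2\alpha}$. Over any $M$, $v_\Lambda$ increases to $v$ as $\Lambda\to\infty$.
\item $v_\Lambda-v_0$ is smooth on $M\times M$, and $v_\Lambda=c_{d,\alpha}\rho^{2\alpha}+O(\rho^2)$ locally uniformly.
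\item $X^\alpha$ has a version that is locally H\"older continuous of every order less than $\alpha$. At any given point it is almost surely not H\"older continuous of any order greater than $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
For $j\geq0$ let $F_j(\xi)=\xi^{2j}\phi(\xi)$. Then $(r^2L_x)^jK_r(\cdot,z)=F_j(r\sqrt L)\delta_z$. Since $F_j$ decreases rapidly,
\[
\|(1+r^2L)^dF_j(r\sqrt L)\delta_z\|\leq C_j\|(1+r^2L)^{-d}\delta_z\|\leq C_j\,a(z,r)^{1/2}.
\]
The definition of $a$ and the support of $K_r$ therefore give
\begin{equation}\label{kernel}
r|\nabla_xK_r(x,z)|+|(r^2L_x)^jK_r(x,z)|\leq C_j\,\bar a(z,r)\,1_{B(x,r)}(z),
\end{equation}
with $C_j$ independent of $M$. Next, $B(x,r)\subset B(z,2r)$ whenever $z\in B(x,r)$. Hence on any manifold
\begin{equation}\label{weight}
\int_{B(x,r)}w(z,r)\,\bar a(z,r)^2\,dz\leq\frac\Lambda{r^d}\int_{B(x,r)}\frac{dz}{V(z,2r)}\leq\frac\Lambda{r^d}.
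\end{equation}

(1) Write $\rho=\rho(x,y)$. By \eqref{kernel}, $|K_r(x,z)-K_r(y,z)|\leq C\bar a(z,r)\min\{1,\rho/r\}$. The left side vanishes unless $z\in B(x,r)\cup B(y,r)$. So \eqref{weight} gives
\[
v_\Lambda(x,y)\leq C\Lambda\int_0^\infty r^{2\alpha-1}\min\{1,\rho/r\}^2\,dr=C'\rho^{2\alpha}.
\]
In particular the field exists.

Suppose $\Ric\geq0$. Lemma \ref{Q}(2) and volume comparison give
\[
w(z,r)\geq\frac{V(z,r)}{e_dr^d}\geq c\,\frac{V(x,r)}{r^d}\qquad\text{for }z\in B(x,r).
\]
If $r\leq\rho/2$, then $K_r(y,\cdot)$ vanishes on $B(x,r)$. By Cauchy--Schwarz,
\[
\int w\,|K_r(x,z)-K_r(y,z)|^2\,dz\geq c\,\frac{V(x,r)}{r^d}\int K_r(x,z)^2\,dz\geq c\,\frac{\phi(0)^2}{r^d}.
\]
Integrating over $r\leq\rho/2$ gives the lower bound.

(2) Every ingredient of $v_\Lambda$ is invariant under isometries. Replace $g$ by $c^2g$ and $r$ by $cr$. Then volumes are multiplied by $c^d$, while $K_r$ and $a$ are multiplied by $c^{-d}$. Thus $Q$ and $w$ are unchanged, and $v_\Lambda$ is multiplied by $c^{2s-d}=c^{2\alpha}$.

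(3) Over $\R^d$ we have $w\equiv1$ by Lemma \ref{Q}(2). In general $w$ increases to $1$ as $\Lambda\to\infty$. Both claims follow from \eqref{decomposition}.

(4) Let $U$ be a relatively compact open set. By Lemma \ref{Q}(1) there is $\varepsilon\leq1$ such that $w(z,r)=1$ whenever $r\leq\varepsilon$ and $\rho(z,U)\leq1$. For $x,y\in U$, the part of $v_\Lambda(x,y)$ with $r\leq\varepsilon$ then differs from $v_0(x,y)$ by $\int F\,dm_{x,y}$, where
\[
F(\xi)=\int_0^\varepsilon r^{2s-1}\phi(r\xi)^2\,dr-\frac1{\Gamma(s)}\int_0^1t^{s-1}e^{-t\xi^2}\,dt .
\]
Both terms are bounded, and both equal $\xi^{-2s}$ up to a rapidly decreasing error. So $F(\sqrt L)$ has a smooth kernel, and $\int F\,dm_{x,y}$ is smooth in $(x,y)$.

The part with $r>\varepsilon$ is $\|Z(x)-Z(y)\|^2_{\mathcal H}$, where
\[
Z(x)=K_r(x,z)-K_r(o,z),\qquad\mathcal H=L^2\big(M\times(\varepsilon,\infty),\,r^{2s-1}w\,dz\,dr\big).
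\]
By (1), $\|Z(x)\|_{\mathcal H}$ is locally bounded. For $j\geq1$, \eqref{kernel} and \eqref{weight} give
\[
\|L_x^jZ(x)\|_{\mathcal H}^2\leq C_j\Lambda\int_\varepsilon^\infty r^{2\alpha-1-4j}\,dr<\infty .
\]
So this part is smooth by Lemma \ref{smooth}. Finally, a smooth symmetric function that vanishes on the diagonal is $O(\rho^2)$, and the expansion follows from Lemma \ref{short}.

(5) The first claim follows from (1) and Kolmogorov's criterion in charts. For the second, let $y\to x$ along a sequence and let $\alpha'>\alpha$. By (4) the Gaussian variables $(X^\alpha_y-X^\alpha_x)/\rho(x,y)^{\alpha'}$ have variances tending to infinity. So they are almost surely unbounded.
\end{proof}

\begin{rmk}
Properties (4) and (5) also hold for $R^\alpha$ whenever $v(\cdot,o)$ is locally bounded. Indeed, apply Lemma \ref{smooth} to $H_{t/2}(x,z)-H_{t/2}(o,z)$ with the measure $t^{s-1}dz\,dt$ on $M\times(1,\infty)$, using
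\[
\|L^je^{-tL/2}\delta_x\|^2\leq C_jt^{-2j}H_{1/2}(x,x)\qquad(t\geq1).
\]
The constant in Lemma \ref{sufficient} is locally uniform, so $v(\cdot,o)$ is locally bounded whenever the bounds used for $\omega_r(x,o)$ are locally uniform in $x$. This is the case in Corollary \ref{volume}, in Proposition \ref{rigid} and in the examples.
\end{rmk}

\subsection{The Stochastic Equation}
Theorem \ref{universal} provides the fields asked for in \cite[Section 5.1]{Ge}, including the case of $\mathbb S^1\times\R$ with $\alpha>1/2$ singled out there. The proposal in \cite{Ge}, stated informally, was to solve $L^{s/2}Y=W$ exactly, imposing enough conditions at $o$. Whatever those conditions are, for an integer $k\geq s/2$ the equation should imply
\begin{equation}\label{spde}
\E\Big(\int_MY\,L^k\varphi\Big)^2=\|L^{k-s/2}\varphi\|^2\qquad\text{for all }\varphi\in C_c^\infty(M\setminus\{o\}).
\end{equation}
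This is incompatible with stationary increments, so some damping at large scales is unavoidable.

\begin{prop}\label{nosolution}
Let $M=N\times\R$ with $N$ compact. Suppose $d\geq3$, or $d=2$ and $\alpha\geq1/2$. Then no centered, mean square continuous field $Y$ with stationary increments satisfies \eqref{spde}.
\end{prop}

\begin{proof}
The process $\overline Y_\tau=\int_NY_{(p,\tau)}\,dp$ has stationary increments on $\R$. By the spectral representation of such processes \cite{Ya}, there is a symmetric measure $\eta$ on $\R\setminus\{0\}$ with $\int\min\{1,\xi^2\}\,d\eta<\infty$ and
\[
\E\Big(\int\overline Y_\tau\,\varphi^{(2k)}(\tau)\,d\tau\Big)^2=\int\xi^{4k}|\hat\varphi(\xi)|^2\,d\eta(\xi)\qquad\text{for real }\varphi\in C_c^\infty(\R).
\]
If the support of $\varphi$ avoids the $\R$-coordinate of $o$, then \eqref{spde} shows that this equals $c\int|\xi|^{4k-2s}|\hat\varphi|^2\,d\xi$ with $c>0$. Both expressions are invariant under translation of $\varphi$, so they agree for all $\varphi$. By polarization $d\eta=c|\xi|^{-2s}d\xi$. Since $s\geq3/2$, this contradicts the integrability of $\min\{1,\xi^2\}$.
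\end{proof}

\section{Conclusion and Further Work}

\subsection{The Riesz Field}
Theorem \ref{general}(2) decides the existence of $R^\alpha$ over every non-compact manifold with $\Ric\geq0$. We have reduced the criterion from polyharmonic to harmonic functions when $d\leq3$, when $V$ grows like a power, and in the cases of Corollary \ref{volume}. We do not know whether \eqref{test} remains sufficient when $d\geq4$ and the volume growth is irregular. Without a lower bound on $\lambda_1(B_r)$ our only exact criterion is Theorem \ref{general}(1), which localizes the problem but is much less explicit.

\subsection{Uniqueness}
The field $X^\alpha$ depends on the choice of $\phi$ and $\Lambda$. Self-similarity and stationarity of increments do not determine a field, as was already shown in \cite{Ge}, and neither do the further properties in Theorem \ref{universal}. It would be interesting to find a natural condition that selects one field over each manifold.

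\appendix
\section{}

\begin{lem}\label{smooth}
Let $(E,\eta)$ be a $\sigma$-finite measure space, and let $Z(x,e)$ be measurable on $M\times E$ and smooth in $x$. Suppose that the $L^2(\eta)$ norms of $Z(x,\cdot)$, and of $L_x^jZ(x,\cdot)$ for every large $j$, are locally bounded in $x$. Then $\int|Z(x,e)-Z(y,e)|^2\,d\eta(e)$ is smooth on $M\times M$.
\end{lem}

\begin{proof}
Let $K$ be a compact subset of a relatively compact open set $U$. For any $l$ and large $j$, \eqref{elliptic} gives
\[
\|Z(\cdot,e)\|_{C^l(K)}^2\leq C\int_U\big(Z(x,e)^2+|L_x^jZ(x,e)|^2\big)\,dx .
\]
The right side is $\eta$-integrable, so we may differentiate under the integral sign any number of times.
\end{proof}

The second lemma refines a computation in the proof of \cite[Theorem 3.6]{Ge}.

\begin{lem}\label{short}
Locally uniformly on $M\times M$ we have $v_0=c_{d,\alpha}\rho^{2\alpha}+O(\rho^2)$.
\end{lem}

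\begin{proof}
It suffices to work near the diagonal. The small time expansion of the heat kernel \cite{Ch} gives
\[
(4\pi t)^{d/2}H_t(x,y)=e^{-\rho^2/4t}\,\Phi_t(x,y)+\Psi_t(x,y)\qquad(0<t\leq1).
\]
Here $\Phi_t$ and $\Psi_t$ are symmetric and locally bounded in $C^2$ uniformly in $t$, and $\Phi_t=1+O(t+\rho^2)$. A symmetric $C^2$ function $f$ satisfies $f(x,x)-2f(x,y)+f(y,y)=O(\rho^2)$. Also $(t+\rho^2)(1-e^{-\rho^2/4t})=O(\rho^2)$. Hence, uniformly in $t\leq1$,
\[
(4\pi t)^{d/2}D_t(x,y)=2\big(1-e^{-\rho^2/4t}\big)+O(\rho^2).
\]
The main term is the Euclidean one. Integrate against $t^{\alpha-1}$ over $(0,1)$. Extending the integral of the main term to $(0,\infty)$ changes it by $O(\rho^2)$, because $\alpha<1$, and produces the Euclidean variogram.
\end{proof}

\end{document}
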